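# Adaptable Processes with Restriction: A Dichotomy and a Complete Problem for $\Pi^1_1$-Comprehension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptable processes are located processes that can be replaced, copied or wrapped while they run. Bravetti, Di Giusto, Pérez and Zavattaro proved that *bounded adaptation*, a safety property, is decidable for unguarded update patterns. They asked what form of restriction can be added without losing decidability. We answer this question for the restriction operator of CCS: bounded adaptation is decidable if and only if the admitted restriction sets are linearly ordered by inclusion. Decidability extends to subjective update (passivation), and to $\alpha$-convertible names under a scoping discipline. With subjective update we also determine the complexity: the problem is complete for the class defined by Friedman's tree theorem with gap condition. Consequently, a decision problem reduces to bounded adaptation with some fixed number of restriction sets exactly when it has an algorithm that is provably total in $\Pi^1_1\text{-CA}_0$. When the number of sets is unbounded, the problem is still decidable, but no algorithm for it is provably total in that theory.

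## 1. Introduction

A model of an evolving concurrent system has to say how running components are changed, and also which components may interact. The calculus $\mathcal E$ of Bravetti, Di Giusto, Pérez and Zavattaro [4] addresses the first need. It has located processes $a[P]$ and update prefixes $\tilde a\{U\}$, which replace $a[P]$ by the context $U$ filled with $P$. Its main positive result concerns the variant $\mathcal E^2_d$, where no hole of $U$ occurs under a prefix. There one can decide *bounded adaptation* (BA): whether a system, under arbitrarily many modifications, never shows an error in $m$ consecutive states. The proof uses Kruskal's tree theorem.

The second need is normally met by restriction, which $\mathcal E$ lacks. How to add it while preserving decidability is the first open problem of [4], and the complexity of verification is the last. Restriction is hard to accommodate because updates can nest it to any depth, and nested restrictions can encode counters [6].

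### A Calculus with Restriction

We extend $\mathcal E^2_d$ with the CCS operator $P\backslash L$. We also let the continuation of an update use the captured process. This covers the *objective* updates of [4], which act in place, and the *subjective* updates of [9], which move a process to the requester as passivation does.

A family of restriction sets is a *chain* if it is linearly ordered by inclusion. Chains describe layered visibility, such as names private to a component, to a site, or to a network. Restrictions from a chain may still be nested in any order and to any depth.

### Contributions

Table 1 summarizes the results. The classes $\mathrm{GAP}_\ell$ and $\mathrm{GAP}$, defined in Section 4.3, measure time by the length of bad sequences of trees under Friedman's gap embedding.

| Restriction sets | Objective updates | Objective and subjective updates |
|---|---|---|
| two incomparable sets | undecidable | undecidable |
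| a chain of $k$ sets | in $\mathrm{GAP}_{k+2}$ | in $\mathrm{GAP}_{k+2}$; $\mathrm{GAP}_{k-2}$-hard if $k\ge3$ |
| arbitrary chains | in $\mathrm{GAP}$ | $\mathrm{GAP}$-complete |

*Table 1. Bounded adaptation with restriction.*

Decidability rests on one observation: for a chain, the gap condition preserves the restriction that binds each name. For hardness, the usual method would compute a fast-growing function and its inverse on ordinal notations. We avoid notations. A process builds a large counter together with a tree from a bad sequence, and the tree later certifies that the counter has lost nothing.

The paper establishes the following.

1. **A dichotomy.** BA is decidable for a family of restriction sets if and only if the family is a chain (Theorem 6.6). It is also decidable for well-scoped $\alpha$-convertible names (Theorem 6.8).
2. **Completeness.** BA over chains is $\mathrm{GAP}$-complete (Theorem 7.10).
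3. **A characterization of $\Pi^1_1\text{-CA}_0$.** Chains of fixed length capture exactly the problems with a provably total algorithm. The general problem has no such algorithm (Theorem 7.11).

The highest class for which we know published complete verification problems is $\mathbf F_{\varepsilon_0}$ [2, 3, 8, 16], which corresponds to Peano arithmetic. The theory $\Pi^1_1\text{-CA}_0$ is far stronger, and proves Kruskal's theorem itself.

### Structure of the document

Sections 2 and 3 define the calculus and the problem, and Section 4 recalls background. Sections 5, 6 and 7 prove undecidability, decidability and hardness. Section 8 discusses related work and Section 9 concludes. The two encodings are verified in the Appendix.

## 2. A Calculus of Adaptable Processes with Restriction

### 2.1 Syntax

Let $a,b,\dots$ range over a countably infinite set of names, and $L$ over finite sets of names.

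**Definition 2.1.** *Patterns* $U,V$, *sequential terms* $S$ and *guarded terms* $G$ are given by

$$U::=\bullet\mid S\mid a[U]\mid U\parallel U\mid U\backslash L\qquad S::=\textstyle\sum_{i\in I}G_i\mid\ !G\qquad G::=a.P\mid\bar a.P\mid\tilde a\{U\}.V$$

In $\tilde a\{U\}.V$, the holes $\bullet$ of both $U$ and $V$ belong to that prefix. A *process* $P$ is a pattern in which every hole belongs to a prefix. The empty sum is $\mathbf 0$, and trailing $\mathbf 0$'s are omitted.

We write $U\langle Q\rangle$ for the result of filling with $Q$ those holes of $U$ that belong to no prefix inside $U$. Filling never takes place under a prefix. As with CCS contexts, restrictions in $U$ may capture names of $Q$.

An update $\tilde a\{U\}.V$ is *objective* if $V$ is a process. It is *subjective* if $U=\mathbf 0$, and is then written $a(\bullet).V$. A process is objective if all its updates are. The objective processes without restriction are those of $\mathcal E^2_d$.

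### 2.2 Semantics

We identify a process with a finite unordered forest. Parallel composition is disjoint union and $\mathbf 0$ is the empty forest. There are three kinds of nodes:

- *threads*, which are leaves labelled by sequential terms other than $\mathbf 0$;
- *locations*, labelled by names;
- *restrictions*, labelled by sets.

The number of nodes of $P$ is $|P|$. A thread *offers* $G$ if it is $!G$ or a sum with summand $G$. The *$a$-binder* of a node is its nearest proper ancestor that is a restriction containing $a$, if there is one. Two nodes are *$a$-connected* if they have the same $a$-binder or both have none.

**Definition 2.2 (Reduction).** The relation $\to$ has two rules.

- **Communication.** Two distinct $a$-connected threads offering $a.P$ and $\bar a.Q$ are replaced by $P$ and $Q$, respectively.
- **Update.** Let a thread $s$ offer $\tilde a\{U\}.V$. Let $\lambda$ be a location $a[Q]$ that is $a$-connected to $s$ and is not an ancestor of $s$. The subtree at $\lambda$ is replaced by $U\langle Q\rangle$, and $s$ is replaced by $V\langle Q\rangle$. We call $Q$ the *content*.

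In both rules, a replicated thread is kept beside its replacement. The two interacting nodes form the *redex*.

For objective processes this is the semantics of [4], extended with the CCS rule that $P\backslash L$ blocks actions whose subject lies in $L$.

## 3. The Correctness Property: Bounded Adaptation

Let $e$ be an input or output action. We write $P{\downarrow}_e$ if some thread of $P$ offers a term prefixed by $e$ and has no binder for the name of $e$.

**Definition 3.1 ([4]).** An instance of BA consists of a process $P$, a finite set $M$ of processes, an action $e$ and a number $m\ge1$. Its *cluster* is the set of parallel compositions of $P$ with any number of copies of members of $M$. BA *holds* if no process in the cluster has a computation with $m$ consecutive states satisfying ${\downarrow}_e$.

We write $\mathrm{BA}_{\rm ch}$ for BA on instances whose restriction sets form a chain, and $\mathrm{BA}_k$ when that chain has at most $k$ members.

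**Example 3.2.** Let $L_1$ contain the names private to a component, and let $L_2\supset L_1$ also contain those private to a site. The update $\tilde a\{a[\bullet]\backslash L_2\}$ isolates a running component from its site. The update $a(\bullet).(a[\bullet]\backslash L_1)$ moves a component to the requester. Repeated use nests restrictions without bound, but the instance stays within $\mathrm{BA}_2$.

## 4. Preliminaries

### 4.1 Minsky machines

A Minsky machine has two registers, initially zero, and numbered instructions. $\mathtt{INC}(j)$ increments register $j$. $\mathtt{DECJ}(j,t)$ jumps to instruction $t$ if register $j$ is zero, and decrements it otherwise. Whether a machine reaches $\mathtt{HALT}$ is undecidable [20].

### 4.2 Trees with the gap condition

An *$\ell$-tree* is a finite rooted unordered tree with labels in $\{1,\dots,\ell\}$.

**Definition 4.1.** $T\sqsubseteq T'$ holds if either

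1. the roots have the same label, and the immediate subtrees of $T$ are $\sqsubseteq$ distinct immediate subtrees of $T'$; or
2. the root label of $T'$ is at most that of $T$, and $T\sqsubseteq T''$ for an immediate subtree $T''$ of $T'$.

This is Friedman's embedding, in the recursive form of [13, 14], with the order of labels reversed. Unfolding it gives an injection $f$ on nodes that preserves labels and closest common ancestors. This injection satisfies the *gap condition*: if $u$ is the parent of $v$, then every node strictly between $f(u)$ and $f(v)$ has a label at most that of $v$.

A sequence is *bad* if no element is below a later one.

**Theorem 4.2 (Friedman; see [14, 25]).** For every $\ell$, there is no infinite bad sequence of $\ell$-trees. For each fixed $\ell$, this is provable in $\Pi^1_1\text{-CA}_0$.

### 4.3 Complexity classes

Throughout, $g$ and $p$ denote monotone, positive, primitive recursive functions. A sequence $T_0,T_1,\dots$ is *$(g,n)$-controlled* if $|T_i|\le g(n+i)$ for all $i$. By Theorem 4.2 and König's lemma, there are finitely many $(g,n)$-controlled bad sequences of $\ell$-trees. Let $\mathrm{Len}_{\ell,g}(n)$ be their maximal length. Exhaustive search computes it in time primitive recursive in $\ell+n+\mathrm{Len}_{\ell,g}(n)$.

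**Definition 4.3.** $\mathrm{GAP}_\ell$ is the class of problems decidable in time $p(n+\mathrm{Len}_{\ell,g}(n))$ for some $p$ and $g$. The class $\mathrm{GAP}$ is defined in the same way, with $\ell=g(n)$.

Like the fast-growing classes of [22], these are closed under complement and under primitive recursive reductions.

The next two facts relate them to proof theory. They are needed only for Theorem 7.11. Here $\psi_0(\Omega_\omega)$ is the proof-theoretic ordinal of $\Pi^1_1\text{-CA}_0$, with its standard notation system.

**Theorem 4.4.**

(a) ([5, 15]; see [21].) Let $f$ be a recursive function that is provably total in $\Pi^1_1\text{-CA}_0$. There are $\alpha<\psi_0(\Omega_\omega)$ and primitive recursive functions $h$ and $o$, where $o$ takes values among the notations below $\alpha$, such that $f(n)=h(n,d)$ for the least $d$ with $o(n,d+1)\ge o(n,d)$.

(b) (Friedman; see [25].) For each $\alpha<\psi_0(\Omega_\omega)$ there are $\ell$ and a primitive recursive map $\beta\mapsto T_\beta$, from notations below $\alpha$ to $\ell$-trees, such that $T_\beta\sqsubseteq T_\gamma$ implies $\beta\le\gamma$.

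**Corollary 4.5.** A problem lies in some $\mathrm{GAP}_\ell$ if and only if it is decided by an algorithm that is provably total in $\Pi^1_1\text{-CA}_0$.

*Proof.* The theory proves König's lemma, so by Theorem 4.2 it proves each $\mathrm{Len}_{\ell,g}$ total. An algorithm for a problem in $\mathrm{GAP}_\ell$ can therefore be run with a provably total clock.

Conversely, apply (a) to the running time $f$ of a provably total algorithm. By (b), the sequence $T_{o(n,0)},\dots,T_{o(n,d)}$ is bad, and it is $(g,n)$-controlled for a suitable $g$. Hence $d<\mathrm{Len}_{\ell,g}(n)$, which gives the required bound on $f$. ∎

## 5. Undecidability Results for Incomparable Restrictions

Let $A$ and $B$ be incomparable finite sets. Choose $a\in A\setminus B$ and $b\in B\setminus A$, and take all other names outside $A\cup B$.

A register is represented by alternating nested restrictions, an idea taken from the encoding of counters in CCS with recursion [6]. At the innermost position is an empty location, the *cursor*. For register $j$ it is named $c_j^0$, $c_j^1$ or $c_j^2$, according to whether the value is zero, odd, or even and positive. Instructions are encoded as follows:

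$$
\begin{aligned}
(i:\mathtt{INC}(j))\ &\mapsto\ !p_i.\big(\ \tilde c^0_j\{(a.c^0_j[\mathbf 0]\parallel c^1_j[\mathbf 0])\backslash A\}.\bar p_{i+1}\\
&\qquad\quad+\tilde c^1_j\{(b.c^1_j[\mathbf 0]\parallel c^2_j[\mathbf 0])\backslash B\}.\bar p_{i+1}\\
&\qquad\quad+\tilde c^2_j\{(a.c^2_j[\mathbf 0]\parallel c^1_j[\mathbf 0])\backslash A\}.\bar p_{i+1}\big)\\
(i:\mathtt{DECJ}(j,t))\ &\mapsto\ !p_i.\big(\tilde c^0_j\{c^0_j[\mathbf 0]\}.\bar p_t+\tilde c^1_j\{\bar a\}.\bar p_{i+1}+\tilde c^2_j\{\bar b\}.\bar p_{i+1}\big)\\
(i:\mathtt{HALT})\ &\mapsto\ !p_i.e
\end{aligned}
$$

A machine is encoded by its instructions in parallel with $c_0^0[\mathbf 0]\parallel c_1^0[\mathbf 0]\parallel\bar p_1$.

**Lemma 5.1.** The machine halts if and only if its encoding reaches a state satisfying ${\downarrow}_e$.

*Proof.* See Appendix A. ∎

Taking $M=\emptyset$ and $m=1$ gives the following.

**Theorem 5.2.** For any two incomparable sets $A$ and $B$, BA is undecidable for objective processes whose restriction sets are $A$ and $B$. This holds even for update patterns without holes. ∎

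## 6. Decidability Results for Chains

Fix an instance of size $n$ with restriction sets $L_1\subsetneq\dots\subsetneq L_k$. Holes are never filled under prefixes, so all reachable processes take their node labels from one set $\Sigma$ with $|\Sigma|\le n$. We consider only processes over $\Sigma$. The proof has three steps:

1. We define an ordering on processes and relate it to $\sqsubseteq$.
2. We show that reductions can be transferred along this ordering.
3. We bound the shortest counterexample to BA.

### 6.1 Step (1): the ordering

A restriction labelled $L_j$ has *level* $j$. Threads and locations have level $0$. Let $\mathrm{up}(v)$ be the nearest proper ancestor of $v$ whose level exceeds that of $v$, if there is one.

**Definition 6.1.** A set $X$ of nodes of $Q$ is *closed* if it contains $\mathrm{up}(v)$ whenever $v\in X$ and $\mathrm{up}(v)$ exists. Let $Q|X$ be the forest on $X$ with the labels and ancestor relation of $Q$. We write $P\preceq Q$ if $P$ is isomorphic to $Q|X$ for some closed $X$.

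For closed $X$, the map $\mathrm{up}$ of $Q|X$ is the restriction of that of $Q$. Hence the closed sets of $Q|X$ are the closed sets of $Q$ contained in $X$, and $\preceq$ is transitive. Unions of closed sets are closed. The least closed set containing $v$ is

$$\mathrm{cl}(v)=\{v,\mathrm{up}(v),\mathrm{up}(\mathrm{up}(v)),\dots\},$$

and it has at most $k+1$ elements.

**Lemma 6.2.** Let $v$ have level $0$.

(a) For every $j\ge 0$, the nearest ancestor of $v$ of level greater than $j$, if there is one, belongs to $\mathrm{cl}(v)$.

(b) If $X$ is closed and $v\in X$, then $v$ has the same binders in $Q|X$ as in $Q$.

*Proof.* (a) Let $w$ be that ancestor, and let $u$ be the highest element of $\mathrm{cl}(v)$ strictly below $w$. The level of $u$ is at most $j$, so $\mathrm{up}(u)$ exists and is not above $w$. By the choice of $u$, it equals $w$.

(b) A name in no $L_j$ has no binder. Otherwise, let $j$ be least with $a\in L_j$. Because the sets form a chain, the $a$-binder is the nearest ancestor of level at least $j$. Now apply (a). ∎

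**Lemma 6.3.** There is a map $T$ from processes to $(k+2)$-trees such that $|T(P)|\le(n+4)(|P|+1)$, and $T(P)\sqsubseteq T(Q)$ implies $P\preceq Q$.

*Proof.* Choose $n+1$ pairwise non-isomorphic trees, each with $n+3$ nodes and all labels equal to $1$. For example, take a path of $i$ nodes followed by $n+3-i$ leaves, for $1\le i\le n+1$. Use these as *tags*, one for each element of $\Sigma$ and one for a new root.

To form $T(P)$, add the new root at level $0$ and give every node of level $j$ the label $j+2$. Then attach to each of these nodes its tag as an extra subtree.

Let $f$ witness $T(P)\sqsubseteq T(Q)$. The root of the tag of $v$ has label $1$. By the gap condition, its image is reached from $f(v)$ through nodes labelled $1$, so it lies in the tag of $f(v)$. The first tag thus embeds in the second. They have equal size, so they are isomorphic. Therefore $f$ maps the root to the root and preserves $\Sigma$-labels. It preserves and reflects ancestry, so $P\cong Q|X$, where $X$ is the image of the nodes of $P$.

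Suppose that $w=\mathrm{up}(f(v))$ is not in $X$. Let $f(u)$ be the highest node of $X$ on the path from $f(v)$ to $w$. Its level is at most that of $f(v)$, and so is smaller than that of $w$. But $w$ lies strictly between $f(u)$ and the image of the parent of $u$, contradicting the gap condition. Hence $X$ is closed. ∎

Unlike the ordering of [4], $\preceq$ need not preserve closest common ancestors. That requirement is not stable under reduction. It is met by the embedding of $\bar a\parallel a.(b\parallel c)$ in $\bar a\parallel d[a.(b\parallel c)]$, but by no embedding of $b\parallel c$ in $d[b\parallel c]$.

### 6.2 Step (2): transferring reductions

**Lemma 6.4.**

(a) If $P\preceq Q$ and $P{\downarrow}_e$, then $Q{\downarrow}_e$.

(b) If $P\preceq Q$ and $P\to P'$, then $Q\to Q'$ for some $Q'\succeq P'$.

(c) If $Q\to Q'\succeq R'$, then there is $R\preceq Q$ with $|R|\le|R'|+2(k+1)$ and $R\to R''$ for some $R''\succeq R'$.

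*Proof.* Part (a) follows from Lemma 6.2(b). The same lemma shows that two nodes of a closed set $X$ form a redex in $Q|X$ exactly when they do in $Q$.

Let $Q\to Q'$ with redex $r_1,r_2$. Each node of $Q'$ is of one of three kinds:

- an *old* node, left in place;
- a *copy* of a node of the content;
- a *new* node, contributed by a pattern or a continuation.

Old nodes and copies have an evident *origin* in $Q$. For a closed set $X\supseteq\{r_1,r_2\}$, let $X'$ consist of the new nodes and the nodes whose origin is in $X$. Firing the redex in $Q|X$ gives $Q'|X'$.

We claim that $X'$ is closed. An old node has the same ancestors as before. From any other node $v'$, the path towards the root passes first through copies, then through new nodes, and then through the proper ancestors of some $r_i$. Any of these segments may be empty. So $\mathrm{up}(v')$, if it exists, is one of the following:

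- a copy of $\mathrm{up}(v)$, where $v$ is the origin of $v'$;
- a new node;
- the nearest ancestor of $r_i$ whose level exceeds that of $v'$.

In the last case it lies in $\mathrm{cl}(r_i)\subseteq X$, by Lemma 6.2(a). Thus $\mathrm{up}(v')\in X'$ whenever $v'\in X'$. This proves the claim and (b).

For (c), let $R'\cong Q'|Y$ with $Y$ closed. Let $X$ consist of the origins of nodes in $Y$, together with $\mathrm{cl}(r_1)\cup\mathrm{cl}(r_2)$. To see that $X$ is closed, let $v$ be the origin of $v'\in Y$ and suppose that $\mathrm{up}(v)$ exists. If $v'$ is old, or if $\mathrm{up}(v)$ lies in the content, then $\mathrm{up}(v)$ is the origin of $\mathrm{up}(v')\in Y$. Otherwise $\mathrm{up}(v)$ is above the updated location $\lambda$, and it lies in $\mathrm{cl}(\lambda)$ by Lemma 6.2(a).

Since $Y\subseteq X'$, we may take $R=Q|X$ and $R''=Q'|X'$. ∎

### 6.3 Step (3): bounding counterexamples

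**Theorem 6.5.** $\mathrm{BA}_k\in\mathrm{GAP}_{k+2}$ for every $k$, and $\mathrm{BA}_{\rm ch}\in\mathrm{GAP}$.

*Proof.* Call a process *faulty* if it is the first of $m$ consecutive states satisfying ${\downarrow}_e$. By Lemma 6.4(a,b), every process above a faulty one is faulty.

Every faulty process is above a faulty process with at most $3(k+1)m$ nodes. Indeed, in the last of the $m$ states keep only the closure of a thread that witnesses ${\downarrow}_e$. Then work backwards using Lemma 6.4(c), adding the closure of such a thread at each state.

Suppose that BA fails. Let $Q_d\to\dots\to Q_0$ be a shortest computation from the cluster to a faulty process. By Lemma 6.4(c), there are $R_i\preceq Q_i$ such that $R_0$ is faulty, each $R_{i+1}$ reduces to a process above $R_i$, and

$$|R_i|\le3(k+1)(m+i).$$

Every process above $R_i$ reaches a faulty one in $i$ steps. If $R_i\preceq R_j$ with $i<j$, this would apply to $Q_j$ and shorten the computation. So $R_0,\dots,R_d$ is bad.

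By Lemma 6.3, $T(R_0),\dots,T(R_d)$ is bad. Since $k\le n$ and $m\le2^n$, it is $(g,n)$-controlled for

$$g(x)=(x+4)\big(3(x+1)(2^x+x)+1\big).$$

Hence $d<D$, where $D=\mathrm{Len}_{k+2,g}(n)$.

The closed set witnessing $R_d\preceq Q_d$ meets at most $|R_d|\le g(n+D)$ copies of members of $M$. Deleting the other copies leaves a process of the cluster that is still above $R_d$.

It therefore suffices to compute $D$ and explore the computations of length at most $D+m$ from processes with at most $g(n+D)$ copies. This takes time primitive recursive in $n+D$. The second claim follows because $k+2\le g(n)$. ∎

Together with Theorem 5.2, this gives the dichotomy.

**Theorem 6.6.** Let $\mathcal L$ be a family of finite sets of names. BA is decidable for processes with restriction sets in $\mathcal L$ if and only if $\mathcal L$ is a chain. This holds both for objective processes and for the full calculus. ∎

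### 6.4 Lexically scoped names

Now consider objective processes with the $\alpha$-convertible binder $(\nu x)P$ in place of $P\backslash L$. Copies of a binder are renamed apart, hole filling avoids capture, and nodes interact when they use the same name.

**Definition 6.7.** Such a process is *well scoped* if every prefix $\tilde x\{U\}$ in it satisfies two conditions.

(a) No hole of $U$ lies under a binder of $U$.

(b) Every free name of $U$ is free in the whole process, or is bound by the binder of $x$ or by a binder enclosing it.

All processes of $\mathcal E^2_d$ are well scoped, and so are all processes of CCS with guarded replication and restriction.

**Theorem 6.8.** BA is decidable for well-scoped processes.

*Proof.* Assign depths to binders by walking down the syntax tree with a counter, initially $0$. A binder increments the counter and receives the new value. On entering the pattern of $\tilde x\{U\}$, the counter is reset to the depth of the binder of $x$, or to $0$ if $x$ is free. During a computation, copies of binders inherit their depths. We establish the following invariant.

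> (I) Every binder strictly between an occurrence of a bound name and its binder $\beta$ has greater depth than $\beta$.

Initially, condition (b) implies that each reset on the path from $\beta$ to the occurrence refers to $\beta$ or to a binder on that path. By induction along the path, the counter never falls below the depth of $\beta$. This gives (I).

Communication and the unfolding of replication preserve (a), (b) and (I). Consider an update $\tilde x\{U\}$ at a location $\lambda$. By (a), the content acquires no new binder above it.

Let $y$ be free in $U$ and bound by $\beta_y$. By (b), $\beta_y$ equals or encloses the binder $\beta_x$ of $x$, which encloses $\lambda$. So $y$ stays in scope, and (b) is preserved. The only new binders between $y$ and $\beta_y$ lie between $\lambda$ and $\beta_x$. By (I) for the occurrence of $x$ at $\lambda$, their depths exceed that of $\beta_x$, which is at least that of $\beta_y$. Thus (I) is preserved.

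Let $K$ be the largest depth in the instance, and take fresh names $a_1,\dots,a_K$. Rename each bound name of depth $d$ to $a_d$, and replace its binder by the restriction $\{a_d,\dots,a_K\}$. By (I), the nearest restriction containing $a_d$ above an occurrence is exactly its former binder.

Two nodes therefore use the same name before translation if and only if afterwards they use the same name and are connected on it. So the translation preserves and reflects reductions and ${\downarrow}_e$. Its restriction sets form a chain, and Theorem 6.5 applies. ∎

## 7. Hardness Results for Chains

**Theorem 7.1.** Fix $p$, $g$ and a deterministic Turing machine $\mathcal A$. Suppose we are given $\ell\ge1$ and a word $w$ on which $\mathcal A$ halts within $p(|w|+\mathrm{Len}_{\ell,g}(|w|))$ steps. In time polynomial in $\ell+|w|$, one can construct a process that reaches a state satisfying ${\downarrow}_e$ if and only if $\mathcal A$ accepts $w$. Its restriction sets form a chain of length $\ell+2$, and all its updates are subjective.

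Put $n=\max(|w|,\ell,3)$. The proof has five steps:

1. We encode machines that operate unreliably on terms.
2. We construct a long bad sequence of terms $z_0,\dots,z_\Lambda$.
3. We arrange that any error in a bounded computation decreases a budget.
4. We test whether $z_i$ embeds in a stored term. The test is sound in one respect even when errors occur: it can only shrink that term.
5. We use the sequence to certify that the budget has not decreased.

### 7.1 Step (1): term machines

Consider a finite ranked alphabet in which every symbol has a *level* in $\{0,\dots,\ell\}$. It includes a constant $\bot$ of level $0$.

A *term machine* has finitely many registers, initially holding $\bot$, and a finite nondeterministic control. Its transitions carry instructions of three kinds:

- $r:=r'$;
- $r:=f(r_1,\dots,r_q)$;
- $(r_1,\dots,r_q):=\mathsf{open}_{f,j}(r)$, with $r_1,\dots,r_q$ distinct.

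The last instruction chooses an occurrence of $f$ in the term held by $r$, such that this occurrence and all symbols above it have level at most $j$. It stores the arguments of that occurrence, and it blocks if there is none. The machine *accepts* if it can reach a designated control state.

To encode a machine, take *slot* names $\sigma_1,\sigma_2,\dots$ up to the maximal arity, and *handle* names $h_{f,j}$ for $\mathrm{lev}(f)\le j\le\ell$. For $0\le i\le\ell+1$, let $L_i$ consist of all slots and all $h_{f,j}$ with $j<i$. These $\ell+2$ sets form a chain. Registers, control states, temporary names $w_i$ and the name $e$ lie outside them. Define

$$
\begin{aligned}
H_f[U]&=h_{f,\mathrm{lev}(f)}[\cdots h_{f,\ell}[U]\cdots],\\
\ulcorner f(t_1,\dots,t_q)\urcorner&=H_f\big[\sigma_1[\ulcorner t_1\urcorner]\parallel\dots\parallel\sigma_q[\ulcorner t_q\urcorner]\big]\backslash L_{\mathrm{lev}(f)},\\
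\mathrm{Reg}_r(U)&=r[U]\backslash L_{\ell+1}.
\end{aligned}
$$

For a process $K$, we use the abbreviations

$$\mathsf{del}(a).K=a(\bullet).K,\qquad\mathsf{get}(r,a).K=r(\bullet).\big(\mathrm{Reg}_r(\bullet)\parallel a[\bullet]\parallel K\big).$$

A transition from control state $s$ to $s'$ becomes a thread $!s.B$, where the body $B$ is as follows.

- For $r:=r'$:
$$B=\mathsf{get}(r',w_1).\mathsf{del}(r).w_1(\bullet).(\mathrm{Reg}_r(\bullet)\parallel\overline{s'}).$$

- For $r:=f(r_1,\dots,r_q)$:
$$B=\mathsf{get}(r_1,w_1)\cdots\mathsf{get}(r_q,w_q).\mathsf{del}(r).\mathrm{Reg}_r\big(H_f[K_1]\backslash L_{\mathrm{lev}(f)}\big),$$
where $K_i=w_i(\bullet).(\sigma_i[\bullet]\parallel K_{i+1})$ and $K_{q+1}=\overline{s'}$.

- For $(r_1,\dots,r_q):=\mathsf{open}_{f,j}(r)$, where we may assume $j\ge\mathrm{lev}(f)$:
$$B=\mathsf{get}(r,w_1).h_{f,j}(\bullet).\big(w_2[\bullet]\parallel\mathsf{del}(w_1).K_1\big),$$
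where $K_i=\mathsf{del}(r_i).\sigma_i(\bullet).(\mathrm{Reg}_{r_i}(\bullet)\parallel K_{i+1})$ and $K_{q+1}=\mathsf{del}(w_2).\overline{s'}$.

The encoding consists of these threads, the registers $\mathrm{Reg}_r(\ulcorner\bot\urcorner)$, the thread $!s_{\rm acc}.e$, and the output $\bar s_{\rm init}$.

**Lemma 7.2.** A term machine accepts if and only if its encoding reaches a state satisfying ${\downarrow}_e$.

*Proof.* See Appendix B. ∎

From now on we program term machines. To *require* a condition is to continue only if a test reports that it holds.

### 7.2 Step (2): a long bad sequence

*Data terms* are built from $\bot$ and binary symbols $\mathsf d_0,\dots,\mathsf d_\ell$, where $\mathsf d_j$ has level $j$. Let $\le$ be the least relation on data terms such that:

- **(E1)** $\bot\le t$;
- **(E2)** $\mathsf d_j(s_1,s_2)\le\mathsf d_j(t_1,t_2)$ if $s_1\le t_1$ and $s_2\le t_2$;
- **(E3)** $s\le\mathsf d_i(t_1,t_2)$ if $s$ has root $\mathsf d_j$ with $j\ge i$, and $s\le t_1$ or $s\le t_2$.

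Unfolding these clauses gives

$$\mathsf d_j(s_1,s_2)\le t\iff\mathsf{open}_{\mathsf d_j,j}(t)\text{ can return }t_1,t_2\text{ with }s_1\le t_1\text{ and }s_2\le t_2.\tag{1}$$

The relation is reflexive and preserved by contexts. It is transitive by induction on the derivation of the second inequality, using that $\bot\ne s\le t$ forces the root level of $t$ to be at most that of $s$.

Write $[u_1,\dots,u_q]$ for $\mathsf d_0(u_1,\mathsf d_0(u_2,\dots\mathsf d_0(u_q,\bot)\dots))$. An $\ell$-tree $T$ with root label $j$ and immediate subtrees $T_1,\dots,T_q$, listed in a fixed order, is coded by

$$\widehat T=\mathsf d_j([\widehat T_1,\dots,\widehat T_q],\bot).$$

Finally, put $\rho=\mathsf d_1(\bot,\mathsf d_0(\bot,\bot))$.

**Lemma 7.3.**

(a) Suppose that $[u_1,\dots,u_q]\le[v_1,\dots,v_{q'}]$ and all $v_i$ have roots of positive level. Then $u_i\le v_{\varphi(i)}$ for all $i$, for some strictly increasing $\varphi$.

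(b) $\widehat S\le\widehat T$ implies $S\sqsubseteq T$.

(c) $\rho\not\le\widehat T$.

*Proof.* (a) On the second list, $\mathsf{open}_{\mathsf d_0,0}$ can return only an entry and the list that follows it. Use (1) and induction.

(b) Use induction on $T$. If the occurrence given by (1) is the root, then (a) and the induction hypothesis give clause 1 of Definition 4.1. Otherwise the occurrence lies in some $\widehat T_i$. Then $\widehat S\le\widehat T_i$, and the root label of $T$ is at most that of $S$. This gives clause 2.

(c) Every occurrence of $\mathsf d_1$ in $\widehat T$ has second argument $\bot$. ∎

We enumerate all $(g,n)$-controlled bad sequences of $\ell$-trees depth first. Start with a stack holding only the empty sequence. In one step, replace the top entry by all its controlled bad one-element extensions, in a fixed order. The stack becomes empty after some number $\Lambda>\mathrm{Len}_{\ell,g}(n)$ of steps.

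Code a nonempty sequence by the code of its last tree, and code the empty sequence by $\rho$. Let $z_i$ be the list of codes of the stack entries after $i$ steps, bottom first. Thus $z_0=[\rho]$ and $z_\Lambda=\bot$.

**Lemma 7.4.** The sequence $z_0,\dots,z_\Lambda$ is bad for $\le$.

*Proof.* Let $i<i'$. Let $x$ be the lowest stack position whose entry is replaced between times $i$ and $i'$, and let $\theta$ be its entry at time $i$. At time $i'$, all entries at positions $\ge x$ are proper extensions of $\theta$.

If $z_i\le z_{i'}$, then by Lemma 7.3(a) the code of $\theta$ is below the code of such an extension. For empty $\theta$ this contradicts Lemma 7.3(c). Otherwise, by Lemma 7.3(b), it contradicts the badness of the extension. ∎

For a data term $y$, let $\mathrm{ind}(y)$ be the least $i$ with $z_i\le y$. Then

$$\mathrm{ind}(z_i)=i,\qquad y'\le y\implies\mathrm{ind}(y')\ge\mathrm{ind}(y).\tag{2}$$

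### 7.3 Step (3): computing on a budget

A number $c$ is stored as $\mathsf{succ}^c(\bot)$, where $\mathsf{succ}$ has level $0$. Numbers can be copied, incremented and reset to zero. A *decrement*, performed by $\mathsf{open}_{\mathsf{succ},0}$, blocks on zero and otherwise returns any smaller number. There is no reliable zero test.

Put $\Phi_1(x)=2x$ and $\Phi_{h+1}(x)=\Phi_h^x(1)$, the $x$-fold iterate. These functions are monotone, and $\Phi_h(x)>x$ for $x\ge1$. Every primitive recursive function is bounded by some $\Phi_h$ on all $x\ge3$.

**Lemma 7.5.** For each $h$ there is a routine $\mathsf{Inv}_h$ whose possible outputs on input $c$ are exactly the numbers $r$ with $\Phi_h(r)\le c$.

*Proof.* Start with $r=0$. For $h=1$, repeat any number of times: decrement $c$ twice and increment $r$. For $h+1$, repeat any number of times: set $c:=\mathsf{Inv}_h(c)$ and increment $r$. Then decrement $c$ once. By induction and monotonicity, this can succeed exactly when the input is at least $\Phi_h^r(1)$. ∎

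A *block* is a piece of program with a number register $N$, called its *budget*, and finitely many *variables*. A variable is a pair of numbers $(c,\bar c)$, initialized to $(0,N)$, with value $c$. It supports the following operations.

- To increment it, decrement $\bar c$ and increment $c$. Decrementing is symmetric.
- The branch for "$c=0$" resets $c$. The branch for "$c\ne0$" decrements $c$ and increments it again. Tests for "$c=N$" do the same with $\bar c$.
- A pair may be copied, saved inside a term, or restored from a term.

Before a pair is overwritten, and at the end of the block, it is *settled*: $N$ is replaced by a number at most $\min(N,c+\bar c)$. To do this, count up from zero, decrementing at each step a copy of $N$ and a copy of either $c$ or $\bar c$. The minimum itself is a possible result.

A block never increases $N$. A run of a block is *exact* if $N$ has the same value at the end as at the start.

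**Lemma 7.6.** In an exact run, all operations on variables are correct. Conversely, every correct computation with values in $\{0,\dots,N\}$ is realized by an exact run.

*Proof.* Each pair starts with sum at most $N$, and no operation increases that sum. An error is either a decrement that loses more than one unit or a reset of a nonzero component. Either makes the sum smaller than the initial budget. The pair is settled later, so the budget decreases. For the converse, avoid errors and settle with the exact minimum. ∎

By the standard simulation of tapes by counters [12], a fixed number of such variables can simulate a Turing machine that uses space $O(\log N)$ and reads $N$ and other variables in binary. The parameters $\ell$, $n$ and $w$ are kept in the finite control, at polynomial cost.

Choose a primitive recursive function $\mathit{sp}\ge p$ such that space $\mathit{sp}(n+i)$ suffices, for $i\le\Lambda$, to do the following:

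- decide whether $i<\Lambda$;
- compute $z_i$ and, if it exists, $z_{i+1}$;
- manipulate sets of their subterms as bit vectors.

Since $\ell\le n$, this function can be chosen depending only on $p$ and $g$. Fix $h$ such that $\Phi=\Phi_h$ satisfies $\Phi(x)\ge2^{\mathit{sp}(x)}$ for $x\ge3$. Define the *thresholds*

$$N_0=\Phi(n),\qquad N_{i+1}=\Phi(N_i).$$

Then $N_i\ge\Phi(n+i)$, so

$$\log_2N_i\ge\mathit{sp}(n+i).\tag{3}$$

For $N\ge n$, space $O(\log N)$ suffices to decide whether $N$ is a threshold and to find its index. One iterates $\Phi$, aborting as soon as a value exceeds $N$.

### 7.4 Step (4): scanning a term

Let the target $z$ be $z_i$ or $z_{i+1}$, where the budget is $N_i$. The *type* of a data term $t$ is the set of subterms of $z$ that are $\le t$. By (E1)–(E3), the type of $\mathsf d_j(t_1,t_2)$ is determined by $j$ and the types of $t_1$ and $t_2$. By (3), a type fits in a variable, and a block can compute this operation on types.

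The routine $\mathsf{Scan}(y,z)$ takes $y$ apart and rebuilds it. It uses registers $\mathit{cur}$ and $\mathit{st}$, variables $\tau$ and $\tau'$, and additional stack symbols. The symbols $\mathsf{left}_j$, $\mathsf{right}_j$ and $\mathsf{end}$ have level $0$, and the unary symbol $\mathsf{wall}_j$ has level $j$. A variable used as an argument stands for its two components.

Set $\mathit{cur}:=y$ and $\mathit{st}:=\mathsf{end}$, and go to Down. In each mode, choose any alternative and any $j$.

**Down.**

- (D1) Set $\mathit{cur}:=\bot$ and set $\tau$ to its type. Go to $\mathrm{Up}_0$.
- (D2) Set $(\mathit{cur},t):=\mathsf{open}_{\mathsf d_j,j}(\mathit{cur})$ and $\mathit{st}:=\mathsf{left}_j(t,\mathsf{wall}_j(\mathit{st}))$. Go to Down.

**$\mathrm{Up}_u$**, where $u$ is the level of the root of $\mathit{cur}$.

- (U1) Set $(t,\mathit{st}):=\mathsf{open}_{\mathsf{left}_j,u}(\mathit{st})$, then $\mathit{st}:=\mathsf{right}_j(\mathit{cur},\tau,\mathit{st})$ and $\mathit{cur}:=t$. Go to Down.
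- (U2) Set $(t,\tau',\mathit{st}):=\mathsf{open}_{\mathsf{right}_j,u}(\mathit{st})$ and $\mathit{cur}:=\mathsf d_j(t,\mathit{cur})$. Compute the new $\tau$ from $j$, $\tau'$ and $\tau$. Go to $\mathrm{Up}_j$.
- (U3) Execute $\mathsf{open}_{\mathsf{end},u}(\mathit{st})$, set $y:=\mathit{cur}$, and report whether $z\in\tau$.

**Lemma 7.7.** Every completed scan replaces $y$ by a data term $y'\le y$. If the enclosing block is exact, the scan correctly reports whether $z\le y'$. There is an error-free scan with $y'=y$.

*Proof.* A stack denotes a context $C$ with one hole $\square$:

$$
\begin{aligned}
C_{\mathsf{end}}&=\square,& C_{\mathsf{left}_j(t,\mathit{st})}&=C_{\mathit{st}}[\mathsf d_j(\square,t)],\\
C_{\mathsf{wall}_j(\mathit{st})}&=C_{\mathit{st}},& C_{\mathsf{right}_j(t,\tau,\mathit{st})}&=C_{\mathit{st}}[\mathsf d_j(t,\square)].
\end{aligned}
$$

We show that $C_{\mathit{st}}[\mathit{cur}]\le y$ is invariant, whatever the variables contain. It is preserved by (D1) because of (E1), and by (D2) because of (1).

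In $\mathrm{Up}_u$, an $\mathsf{open}$ may skip frames. Stack symbols occur only along the last arguments, and the last argument of a frame with index $j$ starts with $\mathsf{wall}_j$. So every skipped frame has $j\le u$. If $C'$ is the context denoted by the skipped frames, then $\mathit{cur}\le C'[\mathit{cur}]$, by (E3), or by (E1) when $\mathit{cur}=\bot$. Discarding these frames thus preserves the invariant. The remaining operations in (U1)–(U3) leave the denoted term unchanged.

In an exact run, $\tau$ is the type of $\mathit{cur}$ on entering an Up mode, and each $\mathsf{right}$ frame holds the type of its stored term. This follows by induction on the run, and it is unaffected by skipped frames. Hence the report is correct.

For the last claim, always open the topmost data symbol or frame, and use (D1) only on $\bot$. ∎

### 7.5 Step (5): raising and certifying the budget

Put $F(y)=N_{\mathrm{ind}(y)}$. By (2), shrinking $y$ never decreases $F(y)$.

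The routine $\mathsf{Raise}(y,N)$ sets $N:=n$ and then repeats the following any number of times:

- Run a block with budget $N$. If the block finds that $N$ is a threshold $N_i$, it executes $\mathsf{Scan}(y,z_i)$ and requires a negative report.
- Increment $N$ once.

**Lemma 7.8.** After $\mathsf{Raise}(y,N)$, the current values satisfy $N\le F(y)$. Starting from $y=z_i$, the routine can end with $y=z_i$ and $N=N_i$.

*Proof.* Initially $N=n<N_0\le F(y)$. Suppose a round starts with $N\le F(y)$ and changes $y$ to $y'$. By Lemma 7.7, $y'\le y$, so $F(y')\ge F(y)$. There are three cases.

- *The block is not exact.* It loses at least one unit, so after the increment the budget is at most its old value.
- *The block is exact and $N$ is not a threshold.* Since $F(y)$ is a threshold, $N+1\le F(y)$.
- *The block is exact and $N=N_i$.* Then $i\le\mathrm{ind}(y)\le\mathrm{ind}(y')$, and the scan establishes $z_i\not\le y'$. Hence $\mathrm{ind}(y')>i$ and $N+1\le F(y')$.

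For the second claim, make no errors and use Lemma 7.4. ∎

A machine can also guess an arbitrary data term. It uses one register and a stack of data terms, and repeats three operations freely: reset the register to $\bot$; push the register; or pop a term and combine it with the register by some $\mathsf d_j$.

The complete program is as follows.

1. Set $y:=\bot$ and run $\mathsf{Raise}(y,N)$.
2. In a block with budget $N$, simulate $\mathcal A$ on $w$ in space $\log_2N$, and require acceptance.
3. Repeat any number of times:
   - (a) Guess a data term $y'$ and run $\mathsf{Raise}(y',N')$.
   - (b) In a block with budget $N'$, require that $N'=N_i$ for some $i<\Lambda$. Require a positive report from $\mathsf{Scan}(y,z_{i+1})$. Require $N\ge\Phi(N')$.
   - (c) Set $(y,N):=(y',N')$.
4. Require $z_0\le y$ and $N\ge\Phi(n)$, and accept.

To require $N\ge\Phi(N')$ in 3(b), compute $r:=\mathsf{Inv}_h(N)$. Then decrement $r$ once for each step of a variable running from $0$ to $N'$. In an exact block, this can succeed precisely when the inequality holds.

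Line 4 needs no block. By (1), three $\mathsf{open}$ instructions test $z_0\le y$. The inequality is tested by $\mathsf{Inv}_h$ followed by $n$ decrements written into the control.

**Lemma 7.9.** If the program can accept from line 3 with values $(y,N)$, then $N\ge F(y)$. It can accept from $(z_i,N_i)$ for every $i\le\Lambda$.

*Proof.* Use induction on the number of iterations in an accepting run. With no iteration, line 4 gives $\mathrm{ind}(y)=0$ and $N\ge N_0$.

Otherwise, consider the first iteration. Let $B$ and $B'$ be the values of $N'$ after 3(a) and after 3(b). The term $y'$ does not change during 3(b). We have

$$B'\le B\le F(y')\le B'.$$

The first inequality holds because blocks never increase their budgets. The second is Lemma 7.8. The third is the induction hypothesis for the rest of the run.

So the block in 3(b) was exact, and $B=N_i$ for some $i<\Lambda$. By Lemma 7.7, $z_{i+1}\le y$, so $\mathrm{ind}(y)\le i+1$. Also $N\ge\Phi(N_i)=N_{i+1}$. Therefore $N\ge F(y)$.

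For the second claim, choose $y'=z_i$ to pass without errors from $(z_{i+1},N_{i+1})$ to $(z_i,N_i)$. Line 4 accepts $(z_0,N_0)$. ∎

*Proof of Theorem 7.1.* After line 1 we have $y=\bot=z_\Lambda$ and $N\le N_\Lambda$. In an accepting run, Lemma 7.9 gives $N\ge N_\Lambda$ after line 2. Thus the block in line 2 was exact, and $\mathcal A$ accepts $w$.

Conversely, suppose $\mathcal A$ accepts $w$. Line 1 can produce $N=N_\Lambda$. By (3),

$$\log_2N_\Lambda\ge p(n+\Lambda)\ge p(|w|+\mathrm{Len}_{\ell,g}(|w|)),$$

so line 2 can be completed exactly. Lemma 7.9 then gives an accepting run.

The program and its encoding can be constructed in time polynomial in $n$. Lemma 7.2 completes the proof. ∎

### 7.6 Completeness and provability

**Theorem 7.10.** For every $\ell\ge1$, each problem in $\mathrm{GAP}_\ell$ reduces to $\mathrm{BA}_{\ell+2}$ in polynomial time. The problem $\mathrm{BA}_{\rm ch}$ is $\mathrm{GAP}$-complete under primitive recursive reductions. Hardness holds already for $M=\emptyset$, $m=1$ and subjective updates only.

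*Proof.* Apply Theorem 7.1 to a machine for the complement of the problem. Take $\ell$ fixed for the first claim, and $\ell=g(|w|)$ for the second. Membership is Theorem 6.5. ∎

**Theorem 7.11.**

(a) A problem is decided by an algorithm that is provably total in $\Pi^1_1\text{-CA}_0$ if and only if it reduces in polynomial time to $\mathrm{BA}_k$ for some $k$.

(b) $\mathrm{BA}_{\rm ch}$ is decidable, but no algorithm deciding it is provably total in $\Pi^1_1\text{-CA}_0$.

*Proof.* Part (a) combines Corollary 4.5 with Theorems 6.5 and 7.10.

For (b), suppose that $\mathrm{BA}_{\rm ch}$ has an algorithm with a monotone, provably total time bound $t$. By (a), every problem with a provably total algorithm is then decidable in time $t'(n)=t(2^n)+2^n$ for almost all $n$. But $t'$ is provably total. Diagonalizing against time $t'$ gives a problem that has a provably total algorithm and cannot be decided within that bound, a contradiction. ∎

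In particular, $\mathrm{BA}_{\rm ch}$ does not reduce primitive recursively to any $\mathrm{BA}_k$. It also lies outside $\mathbf F_{\varepsilon_0}$.

## 8. Related Work and Discussion

### 8.1 On the constructs

Theorem 6.5 extends the decidability theorem of [4], which is the objective case with $k=0$. Theorem 6.8 also contains the decidability of barb reachability for CCS with guarded replication and restriction, due to Busi, Gabbrielli and Zavattaro [6]. Their argument bounds the nesting depth of restrictions, whereas here that depth is unbounded.

Subjective update for adaptable processes was introduced by Dedeić, Pantović and Pérez [9]. The capture of names in transmitted processes follows the treatment of restriction in Thomsen's CHOCS [26].

### 8.2 On the proof techniques

Section 6 follows the backward method for well-structured transition systems [1, 11], with its usual analysis by controlled bad sequences [23]. Priority channel systems [16] use a related gap ordering on words. A linearity condition also characterizes well-quasi-ordering for graph classes built by relabelling [7], and gap embeddings are used for such classes in [10].

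The scheme of producing a budget and checking it afterwards is due to Urquhart [27] and Schnoebelen [24]. The observation behind Lemma 7.8, that a single increment cannot outweigh a faulty simulation, comes from the undecidability proofs for lossy counter machines; see Mayr [19]. In our construction, Lemma 7.9 takes the place of the inverse Hardy computation used in [3, 16].

### 8.3 On the complexity

Coverability is $\mathbf F_{\varepsilon_0}$-complete for priority channel systems [16], nested counter systems [8, 3] and depth-bounded processes [2]. Stronger ordering theorems have been used to prove decidability, notably the graph minor theorem [17], but we know of no published matching lower bounds for those applications.

Kołodziejczyk and Michalewski [18] showed that Rabin's decidability theorem is unprovable in strong subsystems of second-order arithmetic. There the algorithm has primitive recursive running time, and the difficulty lies in proving it correct. In Theorem 7.11, even the termination of every correct algorithm is unprovable.

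## 9. Concluding Remarks

CCS restriction preserves the decidability of bounded adaptation exactly when its sets form a chain. With subjective update, the resulting problem needs the full strength of Friedman's tree theorem. Three questions remain open.

- Our lower bound uses subjective update to extract a subterm and discard its surroundings. For objective processes over chains we have proved the upper bound only.
- For fixed $k$, the bounds $\mathrm{GAP}_{k-2}$ and $\mathrm{GAP}_{k+2}$ do not coincide.
- Theorem 6.8 excludes scope extrusion. We have not determined how much extrusion is compatible with decidability.

## Appendix A. Proof of Lemma 5.1

Put $(x_i,X_i)=(a,A)$ for odd $i$, and $(x_i,X_i)=(b,B)$ for even $i$. Then $x_i\in X_i$ and $x_i\notin X_{i+1}$. For a fixed register, let $C_v$ be the cursor appropriate to the value $v$.

A register with value $v$ has the following shape.

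- It has exactly one location, $C_v$.
- The path to $C_v$ contains $v$ *live* restrictions, labelled $X_1,\dots,X_v$ in order. The $i$-th has the thread $x_i.C_{i-1}$ as a child. The register has no other threads.
- All other restrictions on this path are *dead*. A dead restriction preceded by exactly $i$ live ones is labelled $X_{i+1}$.

The initial registers have this shape. The name of the cursor enables exactly the appropriate summand of an instruction. A zero test changes nothing. An increment adds a live restriction $X_{v+1}$ and its thread, and so preserves the shape.

A decrement replaces the cursor by $\bar x_v$. The dead restrictions below the last live one are labelled $X_{v+1}$ and do not contain $x_v$. Thus the binder of the output is the $v$-th live restriction. Each waiting thread is bound by its own parent, so the only possible partner is $x_v.C_{v-1}$.

Their communication creates $C_{v-1}$ under that restriction, which is now dead and has the required label $X_v$. The abandoned branch contains neither threads nor locations. The register therefore has the shape for value $v-1$.

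Until this communication occurs, the register has no cursor, and any further instruction on it waits. The communication is independent of all other steps. Hence the instructions are executed exactly in the order of the machine's computation, and $e$ appears precisely when that computation reaches $\mathtt{HALT}$. ∎

## Appendix B. Proof of Lemma 7.2

Represent a configuration with control state $s$ by the replicated threads, the output $\bar s$, and one process $\mathrm{Reg}_r(\ulcorner t\urcorner)$ for each register $r$ holding $t$. We ignore empty restrictions left by deleted registers, since they cannot act. We also allow $\bar s$ to lie inside a register, since $s$ is never restricted.

There is always at most one non-replicated thread. Consuming $\bar s$ selects a transition, whose body then runs sequentially. Whenever a register name or temporary name is accessed, it occurs at exactly one location and has no binder. Thus $\mathsf{get}$ copies the intended register and $\mathsf{del}$ deletes the intended location. This proves correctness for $r:=r'$.

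For $r:=f(r_1,\dots,r_q)$, the arguments are first copied to $w_1,\dots,w_q$. The thread inside the new register then moves them into their slots. Apart from the output $\overline{s'}$, that register now holds $\ulcorner f(t_1,\dots,t_q)\urcorner$.

For $\mathsf{open}_{f,j}$, the executing thread is at top level, so it can access only locations whose names have no binder. All handles in registers are hidden by $L_{\ell+1}$. In the copy at $w_1$, a handle $h_{f,j}$ has no binder exactly when every restriction above it has index at most $j$. This says that its occurrence of $f$, and all symbols above that occurrence, have level at most $j$. The available handles therefore correspond exactly to the choices allowed by the instruction.

The chosen content is moved to $w_2$, and $w_1$ is deleted. The slots of the chosen occurrence now have no binder. Every other slot lies under a restriction, and each $L_i$ contains all slot names. So the remaining steps move exactly the chosen arguments into $r_1,\dots,r_q$ and then delete $w_2$.

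Each body thus either blocks, when its instruction is not enabled, or produces the representation of a successor configuration. Every successor can be produced in this way. Finally, $e$ is released only by consuming $\bar s_{\rm acc}$. ∎
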